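\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\def\smallsection#1{\smallskip\noindent\textbf{#1}.}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Discontinuity of magic parameters]{A short proof of the discontinuity of magic parameters in twisted trilayer graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker, Humbert, Wittsten and Yang showed that, in the chiral model of twisted trilayer graphene, the sum of the inverse fourth powers of the magic parameters is nowhere continuous in the twisting angles. We give a short, self-contained proof. A finite determinant replaces the theory of protected states, and the trace computation reduces to a single rational function because the underlying momentum graph has no cycles of length four.
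\end{abstract}
\maketitle

\section{Introduction}

Twisted trilayer graphene consists of three graphene sheets, with consecutive sheets rotated against each other by small angles $\zeta_1$ and $\zeta_2$. It is described by a version of the continuum model that Bistritzer and MacDonald \cite{BM11} introduced for two sheets. In the chiral limit \cite{TKV19} the bilayer model has exactly flat bands at certain \emph{magic} values of the coupling, and these were characterised spectrally in \cite{BEWZ22}. For three sheets, flat bands were studied by Popov and Tarnopolsky \cite{PT23} and by Becker, Humbert, Wittsten and Yang \cite{BHWY}. The main result of the latter paper, \cite[Theorem 4]{BHWY}, says that a natural sum over the magic parameters is discontinuous at every commensurable pair of angles. Our purpose is to prove this directly from the definition of the model.

\begin{Assumption}[Commensurable angles]\label{ass}
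The angles $\zeta_1,\zeta_2$ are non-zero real numbers, and $\zeta_2/\zeta_1=q/p$ with coprime integers $p\ge1$ and $q$.
\end{Assumption}

Let $\omega=e^{2\pi i/3}$ and $\langle z,\xi\rangle=\operatorname{Re}(z\bar\xi)$. The tunnelling potential is the standard one,
\[
U(z)=\sum_{j=0}^2\omega^je^{i\langle z,i\omega^j\rangle}.
\]
For a fixed hopping ratio $r\in\CC$ and a coupling $\alpha\in\CC$, we put
\[
D(\alpha)=2D_{\bar z}+\alpha V,\qquad
V=\begin{pmatrix}0&U(pz)&0\\U(-pz)&0&rU(qz)\\0&rU(-qz)&0\end{pmatrix},
\]
where $D_{\bar z}=-i\partial_{\bar z}$. In \cite{BHWY} the couplings $\alpha$ and $r\alpha$ are called $\alpha_{12}$ and $\alpha_{23}$, and our $q$ is written $p\zeta_2/\zeta_1$. The operator $D(\alpha)$ acts on
\[
L^2_0=\bigl\{\psi\in L^2_{\rm loc}(\CC;\CC^3):\ \psi(z+\tfrac{4\pi i}3\omega^\ell)=\diag(\bar\omega^p,1,\omega^q)\psi(z),\ \ell=1,2\bigr\},
\]
with domain $L^2_0\cap H^1_{\rm loc}$. We call $\alpha$ \emph{magic}, and write $\alpha\in\mathcal A(r)$, if the chiral Hamiltonian has a flat band at zero energy. This means that
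\[
H_k(\alpha)=\begin{pmatrix}0&D(\alpha)^*+\bar k\\D(\alpha)+k&0\end{pmatrix}
\]
is not invertible for any $k\in\CC$, or equivalently that $\Spec_{L^2_0}D(\alpha)=\CC$.

Following \cite{BEWZ22,BHWY}, we study $\mathcal A(r)$ through the compact Birman--Schwinger operator
\[
T_k=(2D_{\bar z}+k)^{-1}V:L^2_0\to L^2_0,\qquad k\notin K:=i\ZZ[\omega].
\]

\begin{theo}[Spectral characterisation]\label{t:spec}
The non-zero eigenvalues of $T_k$ and their algebraic multiplicities do not depend on $k\notin K$. A parameter $\alpha$ is magic if and only if $\alpha\ne0$ and $-1/\alpha\in\Spec T_k$.
\end{theo}

Magic parameters are always counted with these multiplicities. The couplings of the model before rescaling are $\zeta_1\alpha/p$, and the sum of their inverse fourth powers is
\[
\mathcal S_4(r,\zeta_1,\zeta_2):=\Bigl(\frac p{\zeta_1}\Bigr)^4\sum_{\alpha\in\mathcal A(r)}\alpha^{-4}.
\]
This sum converges absolutely, see \eqref{eq:lidskii}, and it can be evaluated.

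\begin{theo}[Trace formula]\label{t:trace}
If $r\in\CC$ and $h:=\zeta_2/\zeta_1\ne\pm1$, then
\begin{equation}\label{eq:S4}
\mathcal S_4(r,\zeta_1,\zeta_2)=\frac{8\pi p^2}{\sqrt3\,\zeta_1^4}\Bigl(1+\frac{3r^2}{1-h+h^2}+\frac{r^4}{h^2}\Bigr).
\end{equation}
\end{theo}

The main theorem follows. We state it for every approximating sequence with varying ratio, whereas \cite{BHWY} exhibits one such sequence.

\begin{theo}[Discontinuity]\label{t:main}
Let $r\in\RR$ and $\zeta_1,\zeta_2\in\RR\setminus\{0\}$. If commensurable pairs $(\zeta_1^{(n)},\zeta_2^{(n)})$ converge to $(\zeta_1,\zeta_2)$ and $\zeta_2^{(n)}/\zeta_1^{(n)}\ne\zeta_2/\zeta_1$ for all $n$, then
\[
\mathcal S_4(r,\zeta_1^{(n)},\zeta_2^{(n)})\to+\infty.
\]
Such sequences always exist. In particular, $\mathcal S_4(r,\cdot,\cdot)$ is discontinuous at every commensurable pair.
\end{theo}

\begin{rmks}
1. The statement of \cite[Theorem 4]{BHWY} does not name the potential or restrict $r$. Its proof uses the standard potential and the positivity of the bracket in \eqref{eq:S4}, and we have made these hypotheses explicit. They cannot simply be dropped. For $U=0$ there are no magic parameters, and for $r=i$, $\zeta_1=\zeta_2$, formula \eqref{eq:S4} gives the limit $-\infty$.

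2. Formula \eqref{eq:S4} is that of \cite[Theorem 11]{BHWY}, except that the constant printed there is $4\pi/(9\sqrt3)$. The constant does not affect Theorem \ref{t:main}. We count both $\alpha$ and $-\alpha$, and for $r=0$, $p=1$ we recover the bilayer value $\sum\alpha^{-4}=8\pi/\sqrt3$ recorded in \cite{BHZ23,Z26}.
\end{rmks}

\smallsection{Relation to earlier work}
The strategy of computing a trace of $T_k$ comes from \cite{BEWZ22,BHWY}. What we simplify are its two substantial steps.

The first is the independence of $k$. In \cite{BHWY} one constructs protected zero modes, using further symmetries of the Hamiltonian and a case distinction modulo $3$. One then invokes the continuation argument in $\alpha$ of \cite{BEWZ22}, which Galkowski and Zworski \cite{GZ23} put in abstract form. We use neither. Instead we observe that the characteristic polynomial of a finite section of $T_k$ has poles of order at most two in $k$, while rotation symmetry allows only orders divisible by three. Counting modulo three is an idea from \cite{BHWY,GZ23}, where it is applied to multiplicities of eigenvalues. Combining a determinant with periodicity and Liouville's theorem is reminiscent of the evaluation of Hill's determinant \cite[\S19.42]{WW}.

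The second step is the evaluation of the trace. The residue formula that we use, Lemma \ref{l:res}, is due to Becker, Humbert and Zworski \cite[Theorem 4]{BHZ23}, and the form given here is that of Zeng \cite[\S3.2]{Z26}, who applies it to a family of bilayer potentials. We reprove it with one contour integral, as in the classical proof of Legendre's relation \cite[\S20.411]{WW}. In \cite{BHWY,Z26} the formula is applied after sorting tuples of Fourier modes into cases. Here every term is a path with two edges in a graph, so one residue computation covers them all.

Apart from elementary complex and functional analysis, the only result that we quote is Lidskii's theorem.

\smallsection{Outline of article}
\begin{itemize}
\item Section \ref{s:graph} writes $T_k$ as a matrix on a periodic graph.
\item Section \ref{s:BS} proves Theorem \ref{t:spec}.
\item Section \ref{s:trace} proves Theorem \ref{t:trace}.
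\item Section \ref{s:disc} deduces Theorem \ref{t:main}.
\end{itemize}

\section{The Hamiltonian in momentum space}\label{s:graph}

The lattice dual to $\frac{4\pi i}3\ZZ[\omega]$ is
\[
\Lambda=\sqrt3\,\ZZ[\omega]=(1-\omega)K\subset K,\qquad |\CC/\Lambda|=\tfrac{3\sqrt3}2 .
\]
Let $e_1,e_2,e_3$ be the standard basis of $\CC^3$, and put $(\kappa_1,\kappa_2,\kappa_3)=(ip,0,-iq)$. Since $\langle\frac{4\pi i}3\omega^\ell,i\rangle=-\frac{2\pi}3$ for $\ell=1,2$, the plane waves $e^{i\langle z,\xi\rangle}e_m$ indexed by
\[
X=\{(m,\xi):\ m\in\{1,2,3\},\ \xi\in\kappa_m+\Lambda\}
\]
form an orthonormal basis of $L^2_0$, for the normalised measure on a period cell. We call $m$ the \emph{layer} of the vertex $v=(m,\xi)$, and $\xi_v:=\xi\in K$ its \emph{momentum}. An integer $n$ satisfies $in\in\Lambda$ only if $3\mid n$, and $p,q$ are coprime. Hence
\begin{equation}\label{eq:two}
\text{at most two vertices have the same momentum.}
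\end{equation}

In this basis $2D_{\bar z}$ is diagonal with entries $\xi_v$. The operator $V$ is the symmetric weighted adjacency matrix of the graph on $X$ whose edges are, for $\xi\in\Lambda$ and $j\in\{0,1,2\}$,
\begin{equation}\label{eq:edges}
\begin{aligned}
(2,\xi)&\sim(1,\xi+ip\omega^j)&&\text{with weight }\omega^j,\\
(2,\xi)&\sim(3,\xi-iq\omega^j)&&\text{with weight }r\omega^j.
\end{aligned}
\end{equation}
Thus
\[
(T_k)_{uv}=\frac{V_{uv}}{\xi_u+k}.
\]
The weighted graph is invariant under translations by $\Lambda$. For $c\in K$, the rotation $\rho(m,\xi)=(m,c+\omega(\xi-c))$ also permutes $X$, because $(\omega-1)(\xi-c)\in\Lambda$. It replaces $j$ by $j+1$ in \eqref{eq:edges}, so $V_{\rho u,\rho v}=\omega V_{uv}$ and
\begin{equation}\label{eq:rot}
(T_{-c+\omega x})_{\rho u,\rho v}=(T_{-c+x})_{uv},\qquad x\notin K.
\end{equation}

We use Lidskii's theorem in the following form \cite[Chapters 1--3]{Simon}. If the singular values of a compact operator $T$ lie in $\ell^3$, then so do its non-zero eigenvalues $\lambda_j$, repeated according to algebraic multiplicity. Moreover, for $n\ge3$ the operator $T^n$ is of trace class and $\tr T^n=\sum_j\lambda_j^n$.

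This applies to $T_k$, since $V$ is bounded and $\sum_v|\xi_v+k|^{-3}<\infty$. For $n\ge3$ we obtain
\begin{equation}\label{eq:walks}
\sum_j\lambda_j(k)^n=\tr T_k^n=\sum_{v_0\sim v_1\sim\dots\sim v_n=v_0}\ \prod_{l=0}^{n-1}\frac{V_{v_lv_{l+1}}}{\xi_{v_l}+k}.
\end{equation}
At most $6^n$ closed walks start at a given vertex $v_0$. For bounded $k$ and large $|\xi_{v_0}|$, each of them contributes $O(|\xi_{v_0}|^{-n})$. So, after removing the finitely many terms with a pole in a given compact set, the last series converges absolutely and uniformly on that set.

\section{A Birman--Schwinger principle}\label{s:BS}

\begin{prop}\label{p:const}
For every $n\ge3$, the trace $\tr T_k^n$ is independent of $k\notin K$.
\end{prop}

\begin{proof}
By \eqref{eq:walks} the trace is $\Lambda$-periodic and holomorphic off $K$. By Liouville's theorem it suffices to show that the singularity at each point $k=-c$, $c\in K$, is removable.

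Let $Y$ be the finite, $\rho$-invariant set of vertices with $|\xi_v-c|\le n\max(p,|q|)$, and let
\[
M(x)=\bigl((T_{-c+x})_{uv}\bigr)_{u,v\in Y}.
\]
A closed walk of length $n$ that visits a vertex of momentum $c$ stays in $Y$. Hence, by \eqref{eq:walks}, the difference $\tr T_{-c+x}^n-\tr M(x)^n$ is holomorphic near $x=0$.

By \eqref{eq:two}, at most two rows of $M(x)$ are singular at $x=0$, and their poles are simple. So each coefficient of the characteristic polynomial of $M(x)$ has a pole of order at most two there. By \eqref{eq:rot} the matrices $M(\omega x)$ and $M(x)$ are similar, so the Laurent series of these coefficients contain only powers of $x^3$. The coefficients are therefore holomorphic at $0$. By Newton's identities, so is $\tr M(x)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}]
For small $t$ we have
\[
\sum_j\frac{\lambda_j(k)^3}{1-t\lambda_j(k)}=\sum_{n\ge3}t^{n-3}\tr T_k^n .
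\]
By Proposition \ref{p:const}, the meromorphic function of $t\in\CC$ on the left does not depend on $k$. Its poles are the points $1/\lambda$, where $\lambda$ is a non-zero eigenvalue, and the residue at $1/\lambda$ is $-\lambda^2$ times the multiplicity of $\lambda$. This proves the first statement.

For $k\notin K$, the factorisation
\[
D(\alpha)+k=(2D_{\bar z}+k)(1+\alpha T_k)
\]
shows that $-k\in\Spec D(\alpha)$ if and only if $\alpha\ne0$ and $-1/\alpha\in\Spec T_k$. This condition holds either for all $k\notin K$ or for none. Since $\Spec D(\alpha)$ is closed, it holds exactly when $\Spec D(\alpha)=\CC$.
\end{proof}

In particular, by \eqref{eq:walks},
\begin{equation}\label{eq:lidskii}
\sum_{\alpha\in\mathcal A(r)}\alpha^{-4}=\tr T_k^4,
\end{equation}
and the sum converges absolutely for every commensurable pair of angles.

\section{The trace formula}\label{s:trace}

For a rational function $f$ with $f(k)=O(|k|^{-4})$ at infinity, put
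\[
I(f)=-\sum_{s\in\CC}\bar s\,\Res_sf .
\]
The functional $I$ is linear. It is unchanged when $f$ is translated, because the residues of $f$ add up to zero.

\begin{lemm}[\cite{BHZ23,Z26}]\label{l:res}
If $\sum_{\gamma\in\Lambda}f(k+\gamma)$ equals a constant $\tau$ away from the poles of its terms, then $\tau=\pi I(f)/|\CC/\Lambda|$.
\end{lemm}

\begin{proof}
Let $P$ be a period parallelogram of $\Lambda$ whose boundary avoids these poles. The function
\[
\sum_{\gamma\in\Lambda}\overline{(k+\gamma)}\,f(k+\gamma)=\tau\bar k+\sum_{\gamma\in\Lambda}\bar\gamma f(k+\gamma)
\]
is $\Lambda$-periodic, so its integral over $\partial P$ vanishes. The series converge uniformly on $\partial P$, and $\oint_{\partial P}\bar k\,dk=2i|P|$. Hence
\[
0=2i|P|\tau+2\pi i\sum_{s\in P}\sum_{\gamma\in\Lambda}\bar\gamma\,\Res_{s+\gamma}f .
\]
For each $s$ we have $\sum_\gamma\Res_{s+\gamma}f=0$, as this is the residue of a constant function. We may therefore replace $\bar\gamma$ by $\overline{s+\gamma}$, and the double sum becomes $-I(f)$.
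\end{proof}

We need to evaluate $I$ on one function only. For $a,b\ne0$ let
\[
g_{a,b}(x)=\frac{a^2b^2}{x^2(x+a)(x+b)},\qquad J(a,b)=I(g_{a,b}).
\]
The pole at $0$ does not contribute to $I$. If $a\ne b$, the residues at $-a$ and $-b$ are $b^2/(b-a)$ and $a^2/(a-b)$. If $a=b$, the residue at $-a$ is $2a$. Thus
\begin{equation}\label{eq:J}
J(a,a)=2|a|^2,\qquad J(a,b)=\frac{a^2\bar b-b^2\bar a}{a-b}\quad(a\ne b).
\end{equation}
In particular, $J$ is symmetric, and it is invariant under simultaneous rotation of $a$ and $b$.

\begin{proof}[Proof of Theorem \ref{t:trace}]
Since $p\ne|q|$, the graph has no cycle of length four. Indeed, such a cycle would contain two distinct vertices $(2,\xi)$, $(2,\xi')$ with two common neighbours. A common neighbour in layer $1$ requires $\xi-\xi'=ip(\omega^l-\omega^j)$ with $j\ne l$. This equation determines $j$ and $l$, and it forces $|\xi-\xi'|=\sqrt3\,p$. In the same way, a common neighbour in layer $3$ is unique and forces $|\xi-\xi'|=\sqrt3\,|q|$. So there is at most one common neighbour.

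Consequently, every closed walk of length four has $v_0=v_2$ or $v_1=v_3$. With $t_{vu}=(T_k)_{vu}(T_k)_{uv}$, inclusion--exclusion in \eqref{eq:walks} gives
\begin{equation}\label{eq:paths}
\tr T_k^4=\sum_{v\in X}\ \sum_{u,w\sim v}(2-\delta_{uw})\,t_{vu}t_{vw}.
\end{equation}
Put $a=\xi_u-\xi_v$ and $b=\xi_w-\xi_v$. By \eqref{eq:edges} we have $V_{vu}^2=-\mu_{vu}a^2$, where $\mu_{vu}=1/p^2$ on edges that meet layer $1$, and $\mu_{vu}=r^2/q^2$ on edges that meet layer $3$. Therefore
\[
t_{vu}t_{vw}=\mu_{vu}\mu_{vw}\,g_{a,b}(\xi_v+k).
\]
Thus \eqref{eq:paths} has the form $\sum_{\gamma\in\Lambda}f(k+\gamma)$, where $f$ collects the terms of the three vertices $v=(m,\kappa_m)$. By Proposition \ref{p:const} and Lemma \ref{l:res},
\begin{equation}\label{eq:finite}
\tr T_k^4=\frac{2\pi}{3\sqrt3}\sum_{v=(m,\kappa_m)}\ \sum_{u,w\sim v}(2-\delta_{uw})\,\mu_{vu}\mu_{vw}\,J(a,b).
\end{equation}
This finite sum has three kinds of terms.

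\smallskip
(i) \emph{$u=w$.} There are six such terms for each of the two types of edge, three for each end. By \eqref{eq:J} they add up to $12/p^2+12r^4/q^2$.

\smallskip
(ii) \emph{$u\ne w$, in the same layer.} Then $b=\omega^{\pm1}a$, and $J(a,b)=0$ because $\bar\omega=\omega^2$.

\smallskip
(iii) \emph{$u$ and $w$ in different layers.} Then $v$ lies in layer $2$ and $\{a,b\}=\{ip\omega^j,-iq\omega^l\}$. For $y^3=1$, formula \eqref{eq:J} and the identity $(p+qy)(p^2-pqy+q^2y^2)=p^3+q^3$ give
\[
J(p,-qy)=-\frac{pq(p+q)y^2}{p+qy}=\frac{p^2q^2-p^3q\,y^2-pq^3y}{p^2-pq+q^2}.
\]
The terms containing $y$ cancel when we sum over the cube roots of unity. There are $18$ ordered pairs $(u,w)$, and each cube root $y=\omega^{l-j}$ occurs six times. Each pair has coefficient $2r^2/(p^2q^2)$, so the total is $36r^2/(p^2-pq+q^2)$.

\smallskip
Inserting these values in \eqref{eq:finite}, we find
\[
\tr T_k^4=\frac{8\pi}{\sqrt3}\Bigl(\frac1{p^2}+\frac{3r^2}{p^2-pq+q^2}+\frac{r^4}{q^2}\Bigr).
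\]
Together with \eqref{eq:lidskii} and $q=ph$, this is \eqref{eq:S4}.
\end{proof}

\section{Discontinuity of magic parameters}\label{s:disc}

\begin{proof}[Proof of Theorem \ref{t:main}]
Write $h_n=\zeta_2^{(n)}/\zeta_1^{(n)}=q_n/p_n$ in lowest terms, with $p_n\ge1$. These fractions converge to $\zeta_2/\zeta_1$ without being equal to it. A bounded interval contains only finitely many fractions with bounded denominator, so $p_n\to\infty$. In particular, $h_n\ne\pm1$ for large $n$. Since $r$ is real and $1-h_n+h_n^2>0$, Theorem \ref{t:trace} gives
\[
\mathcal S_4(r,\zeta_1^{(n)},\zeta_2^{(n)})\ge\frac{8\pi p_n^2}{\sqrt3\,(\zeta_1^{(n)})^4}\longrightarrow+\infty .
\]
To obtain such a sequence, take $(\zeta_1,h_n\zeta_1)$ for any non-zero rationals $h_n\ne\zeta_2/\zeta_1$ that tend to $\zeta_2/\zeta_1$. Finally, by \eqref{eq:lidskii}, $\mathcal S_4$ is finite at every commensurable pair, including those with $\zeta_2=\pm\zeta_1$. It is therefore discontinuous at each of them.
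\end{proof}

\end{document}
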